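\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\saa}{\Sigma_A^+}
\newcommand{\lc}{{\mathcal L}}
\newcommand{\ff}{{\mathcal F}}
\newcommand{\oo}{{\mathcal O}}
\newcommand{\en}{\epsilon_n}
\newcommand{\one}{{\bf 1}}
\newcommand{\Fix}{\operatorname{Fix}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Periods in exponentially shrinking intervals]
{Periods in exponentially shrinking intervals\\ without Ruelle's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Petkov and Stoyanov on the number of
periodic points of a Markov shift whose ergodic sums lie in exponentially
shrinking intervals. Before taking any Fourier transform, we replace the periodic
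points by preimages of base points chosen in long cylinders. The theorem then
follows by dominated convergence, and no estimate for sums over periodic points is
needed. The proof also allows the intervals to shrink faster, and it is uniform
with respect to their position.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the distribution, at very small scales, of the periods of
closed orbits of a suspension flow over a Markov shift $\sigma$. If $f$ is the roof
function, these periods are the sums $f^n(x)=f(x)+\dots+f(\sigma^{n-1}x)$ with
$\sigma^nx=x$. Local limit theorems for such sums in intervals of fixed length go
back to Lalley \cite{L1}, and Pollicott and Sharp \cite{PS2} studied intervals
which shrink slowly with $n$. Petkov and Stoyanov \cite{PeS} reached intervals of
length $e^{-\delta n}$, assuming spectral estimates of Dolgopyat type for the
Ruelle operators (see \cite{D}, \cite{St}). Related results were later obtained by
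Sharp and Stylianou \cite{SS} for hyperbolic rational maps and, for
subexponentially shrinking intervals, by Li and Shi \cite{LS} for expanding
Thurston maps.

The proof in \cite{PeS} applies Fourier inversion to
$\sum_{\sigma^nx=x}e^{(-P+iu)f^n(x)}$. Since the Ruelle operator sums over
preimages and not over periodic points, two further results are imported. For
small $u$ one uses an expansion taken from the theory of zeta functions
\cite[Theorem 5.5]{PP}. For all other $u$ one uses Ruelle's lemma (see \cite{R},
\cite{PS1}, \cite{N}), whose detailed proof is the subject of a separate paper by
Wright \cite{W}. The same scheme is followed in \cite{LS}. Our aim is to show that
both results can be dispensed with. Apart from the hypothesis of the theorem, we
use only the textbook spectral theory of Ruelle operators recalled in Sect.~2.

We first fix the notation. Let $A$ be an aperiodic $\kappa_0\times\kappa_0$ matrix
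of zeros and ones, $\kappa_0\ge2$, and let $\sigma:\saa\to\saa$ be the associated
one-sided shift. For $0<\theta<1$, let $\ff_\theta$ be the space of Lipschitz
functions on $\saa$ for the metric $d_\theta$ (see Sect.~2), with the norms
$$\|v\|_\theta=\|v\|_\infty+|v|_\theta,\qquad
\|v\|_{\theta,u}=\|v\|_\infty+\frac{|v|_\theta}{|u|}\quad(u\ne0).$$
The Ruelle operator of $F\in\ff_\theta$ is
$\lc_Fv(x)=\sum_{\sigma y=x}e^{F(y)}v(y)$. Throughout, $f\in\ff_\theta$ is positive
and non-lattice, $P>0$ is the solution of the pressure equation $\Pr(-Pf)=0$, and
$\mu$ is the equilibrium state of $-Pf$. Put
$$\alpha=\int f\,d\mu,\qquad
\sigma_0^2=-\frac{d^2}{du^2}\Pr(-Pf+iuf)\Big|_{u=0}>0,\qquad
G(s)=\frac{e^{-s^2/(2\sigma_0^2)}}{\sqrt{2\pi}\,\sigma_0}.$$
Our hypothesis is that there are constants $b,a_0,C_0>0$ and $0<\rho<1$ with
\begin{equation}\label{eq:hyp}
\|\lc^n_{(-P+iu)f}\|_{\theta,u}\le C_0\,\rho^n|u|^b,\qquad |u|\ge a_0,\ n\ge0 .
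\end{equation}
In \cite{PeS} such an estimate is assumed for every $b>0$, and the operators are
then called {\it weakly contracting}. Given $p<q$, set
$$N_n(z,\epsilon)=\#\{x\in\saa:\ \sigma^nx=x,\ \
z+n\alpha+p\epsilon\le f^n(x)\le z+n\alpha+q\epsilon\}.$$

The main result is the following.

\begin{thm}\label{thm:1}
Assume \eqref{eq:hyp}, let $0<\delta<-\frac{\log\rho}{2+b}$, and let $\en\to0$ with
$\en\ge e^{-\delta n}$ for all large $n$. Then for any $p<q$,
\begin{equation}\label{eq:main}
N_n(z,\en)=e^{P(z+n\alpha)}\,\frac{(q-p)\en}{\sqrt n}
\Bigl(G\Bigl(\frac z{\sqrt n}\Bigr)+o(1)\Bigr),\qquad n\to\infty,
\end{equation}
uniformly in $z\in\R$. In particular, uniformly in $0\le z\le\alpha$,
\begin{equation}\label{eq:PS}
N_n(z,\en)\sim e^{P(z+n\alpha)}\frac{(q-p)\en}{\sqrt{2\pi}\,\sigma_0\sqrt n}.
\end{equation}
\end{thm}

\begin{rem}
Theorem $1$ of \cite{PeS} is the asymptotic \eqref{eq:PS} for $\en=e^{-\delta n}$
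and $\delta<-\frac13\log\rho$. There $\rho$ is a rate for which \eqref{eq:hyp} may
be used with $b$ arbitrarily small: in Sect.~$4.3$ of that paper $b$ is chosen so
that $\delta(3+b)<-\log\rho$. We need only $\delta(2+b)<-\log\rho$, so a single
exponent $b\le1$ gives the whole range of \cite{PeS}. The additional condition
$\rho>\rho_1$ in \cite{PeS}, which comes from Ruelle's lemma, is not needed.
\end{rem}

The other two counting results of \cite{PeS} for Markov shifts follow from
Theorem~\ref{thm:1}. The first concerns primitive orbits.

\begin{cor}\label{cor:1}
In Theorem $\ref{thm:1}$ take $\en=e^{-\delta n}$. Uniformly in $0\le z\le\alpha$,
the number of $\sigma$-orbits of least period $n$ on which $f^n$ lies in
$[z+n\alpha+p\en,\,z+n\alpha+q\en]$ is asymptotic to $N_n(z,\en)/n$.
\end{cor}

In the second the period is not prescribed. Let $d_0=\min f$ and $d_1=\max f$. Let
$I(z,p,q;\en)$ be the number of $x\in\saa$ such that, for some $k\ge1$, we have
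$\sigma^kx=x$ and $f^k(x)\in[z+n\alpha+p\en,\,z+n\alpha+q\en]$.

\begin{thm}\label{thm:2}
Assume \eqref{eq:hyp} and let $\en=e^{-\delta n}$ with
$0<\delta<-\frac{\alpha\log\rho}{(2+b)d_1}$. Then for any $p<q$, uniformly in
$0\le z\le\alpha$,
\begin{equation}\label{eq:I}
\frac1\alpha-o(1)\le\frac{I(z,p,q;\en)}{e^{P(z+n\alpha)}(q-p)\en}\le o(\sqrt n),
\qquad n\to\infty .
\end{equation}
\end{thm}

This implies Theorem 2 of \cite{PeS}, where the same ratio is bounded below by a
multiple of $n^{-1/2}$ and above by a positive multiple of $n^{1/2}$. We do not
revisit the applications to smooth flows in Sects.~6--9 of \cite{PeS}.

The idea is to replace the equation $\sigma^nx=x$ by $\sigma^ny=\pi_m(y)$, where
$\pi_m$ collapses each cylinder of length $m$ to one of its points. The solutions
of the two equations are in one-to-one correspondence, and $f^n$ changes by
$\oo(\theta^m)$. When $m$ is a suitable fixed fraction of $n$, this change is much
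smaller than $\en$, so it is absorbed when the interval is smoothed. The solutions
$y$ are preimages, so their Fourier transform is given {\it exactly} by Ruelle
operators, and $n-m$ iterates remain to which \eqref{eq:hyp} can be applied.

The ingredients have a history. The comparison of periodic points with preimages of
points in cylinders of a {\it fixed} length is due to Lalley \cite{L2} (see also
\cite{PU}). Sums like \eqref{eq:Phi} below, and the bound in Lemma~\ref{lem:3},
occur in the proofs of Ruelle's lemma \cite{R}, \cite{PS1}, \cite{N}, \cite{W},
where one telescopes over all $m\le n$. The Fourier argument in Sect.~4 is the
usual one for local limit theorems (see \cite{GH}, \cite{L1}, \cite{PS2},
\cite{PeS}). Our contribution is to make Lalley's comparison once, with $m$
proportional to $n$, and to use the same sum for all frequencies.

Sect.~2 collects standard facts. Theorem~\ref{thm:1} is proved in Sects.~3 and 4,
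Corollary~\ref{cor:1} at the end of Sect.~4, and Theorem~\ref{thm:2} in Sect.~5.

\section{Preliminaries}

The space $\saa$ consists of the sequences $x=(x_j)_{j\ge0}$ with
$A(x_j,x_{j+1})=1$ for all $j$. For $x\neq y$ we put $d_\theta(x,y)=\theta^j$, where
$j$ is the first index with $x_j\ne y_j$, and $|v|_\theta$ is the Lipschitz constant
of $v$. An admissible word $w$ of length $|w|$ defines the cylinder $[w]$, with
indicator function $\one_w$. That $f$ is {\it non-lattice} means that it is not of
the form $H\circ\sigma-H+\gamma_0+\gamma_1Z$ with $\gamma_0,\gamma_1$ constant, $H$
bounded, and $Z$ bounded and integer-valued. The letters $C,c$ denote positive
constants which may change from line to line.

Summing a geometric series, with $K=|f|_\theta/(1-\theta)$ we have
\begin{equation}\label{eq:dist}
|f^k(x)-f^k(y)|\le K\theta^j\quad\text{if $x$ and $y$ share their first $k+j$ symbols.}
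\end{equation}
Put $g=f-\alpha$ and $L_u=\lc_{-Pf+iug}$. Since $L_u=e^{-iu\alpha}\lc_{(-P+iu)f}$,
the bound \eqref{eq:hyp} holds for $L_u^n$. The map $u\mapsto L_u$ is continuous in
the operator norm of $\ff_\theta$. We use the following classical facts; see
\cite[Chapters 2--4]{PP}, and also \cite{B} for (a) and \cite{Po} for (c).

\medskip

(a) There are a positive $h\in\ff_\theta$ and a probability measure $\nu$ with
$L_0h=h$, $L_0^*\nu=\nu$ and $\nu(h)=1$. The measure $\mu=h\nu$ has the Gibbs
property: $e^{-Pf^{|w|}(x)}\le C\mu[w]$ for all words $w$ and all $x\in[w]$.

\medskip

(b) There is $0<r<1$ such that, in the operator norm of $\ff_\theta$ and uniformly
for $u$ near $0$, we have $L_u^k=\lambda(u)^k\Pi_u+\oo(r^k)$. Here $\Pi_u$ depends
continuously on $u$, $\Pi_0v=\nu(v)h$, and
$\lambda(u)=\exp\bigl(-\sigma_0^2u^2/2+\oo(|u|^3)\bigr)$.

\medskip

(c) As $f$ is non-lattice, the spectral radius of $L_u$ on $\ff_\theta$ is less than
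$1$ for every real $u\ne0$.

\medskip

By (c) and compactness, $\|L_u^k\|_\theta$ decays exponentially in $k$, uniformly on
compact subsets of $\R\setminus\{0\}$. Together with (b) this gives
\begin{equation}\label{eq:gauss}
\|L_u^k\|_\theta\le Ce^{-cku^2},\qquad |u|\le a_0,\ k\ge0 .
\end{equation}
It also follows from (b) that, for fixed $t\in\R$,
\begin{equation}\label{eq:clt}
\bigl\|L^k_{t/\sqrt n}-e^{-s\sigma_0^2t^2/2}\,\Pi_0\bigr\|_\theta\to0
\qquad\text{as } n\to\infty,\ \ k/n\to s>0 .
\end{equation}

Finally, we record a form of the well-known lower bound for the spectral radius
(cf. \cite[Chapter 10]{PP}).

\begin{lem}\label{lem:1}
If \eqref{eq:hyp} holds, then $\theta\le\rho$.
\end{lem}

\begin{proof}
Take $u=a_0$ and $v_k=he^{-iug^k}$. Then $L_u^kv_k=L_0^kh=h$. Also
$|g^k|_\theta\le|f|_\theta\sum_{j<k}\theta^{-j}$, so
$\|v_k\|_{\theta,u}\le C\theta^{-k}$. By \eqref{eq:hyp},
$0<\|h\|_\infty\le C(\rho/\theta)^k$ for all $k$.
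\end{proof}

\section{From periodic points to preimages}

\subsection{A bijection}

Set $\beta=1/(2+b)$ and $m=\lceil\beta n\rceil$, so that $1\le m\le n$. By the
assumption on $\delta$, the sequence $\omega_n=\rho^{\beta n}/\en$ tends to $0$
exponentially fast. Lemma~\ref{lem:1} and the identity $1-\beta=(1+b)\beta$ give
\begin{equation}\label{eq:m}
\theta^m\le\omega_n\en,\qquad \rho^{n-m}\le\rho^{-1}(\omega_n\en)^{1+b}.
\end{equation}
For each admissible word $w$ of length $m$ choose a point $\xi_w\in[w]$, and put
$\pi_m(x)=\xi_w$ for $x\in[w]$. Define
$$Y_n=\{y\in\saa:\ \sigma^ny=\pi_m(y)\}
=\bigsqcup_{|w|=m}\bigl([w]\cap\sigma^{-n}\{\xi_w\}\bigr).$$

\begin{lem}\label{lem:2}
There is a bijection $x\mapsto y$ from $\Fix(\sigma^n)$ onto $Y_n$ such that
$|f^n(x)-f^n(y)|\le K\theta^m$.
\end{lem}

\begin{proof}
Let $e=e_0\dots e_{n-1}$ be an admissible word and let $w=e_0\dots e_{m-1}$. The
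only possible point of $\Fix(\sigma^n)$ in $[e]$ is $x=eee\dots$, and the only
possible point of $Y_n$ in $[e]$ is $y=e\,\xi_w$. Each of these sequences is
admissible exactly when $A(e_{n-1},e_0)=1$, which gives the bijection. Both begin
with the word $ew$ of length $n+m$, so \eqref{eq:dist} applies.
\end{proof}

\subsection{Representation of $S(n)$}

For $\chi\in C_0^\infty(\R)$ and $z\in\R$ consider
$$S(n)=\sum_{y\in Y_n}e^{-Pf^n(y)}\,\chi\Bigl(\frac{g^n(y)-z}{\en}\Bigr).$$
By the definitions of $Y_n$ and $L_u$,
\begin{equation}\label{eq:Phi}
\Phi_n(u):=\sum_{y\in Y_n}e^{-Pf^n(y)+iug^n(y)}
=\sum_{|w|=m}L_u^{n-m}\bigl(L_u^m\one_w\bigr)(\xi_w).
\end{equation}
With $\hat\chi(u)=\int e^{-ius}\chi(s)\,ds$, Fourier inversion gives
\begin{equation}\label{eq:inv}
\frac{\sqrt n}{\en}S(n)=\frac1{2\pi}\int_\R F_n(t)\,e^{-itz/\sqrt n}\,dt,
\qquad
F_n(t)=\Phi_n\Bigl(\frac t{\sqrt n}\Bigr)\,\hat\chi\Bigl(\frac{\en t}{\sqrt n}\Bigr).
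\end{equation}

The number of terms on the right of \eqref{eq:Phi} grows exponentially. This is
harmless, because $\sum_{|w|=m}\mu[w]=1$ and we have the following bound.

\begin{lem}\label{lem:3}
There is $C>0$ such that for all $m\ge1$, $|w|=m$ and $u\in\R$,
$$\|L_u^m\one_w\|_\infty\le C\mu[w],\qquad
|L_u^m\one_w|_\theta\le C(1+|u|)\,\mu[w].$$
\end{lem}

\begin{proof}
The value $L_u^m\one_w(x)$ equals $e^{-Pf^m(wx)+iug^m(wx)}$ if $wx$ is admissible,
and $0$ otherwise. So the first bound is the Gibbs property. Now compare the values
at $x$ and $x'$. If $x_0\ne x_0'$, then $d_\theta(x,x')=1$ and the first bound
suffices. If $x_0=x_0'$, then either both values vanish or both $wx$ and $wx'$ are
admissible. In the latter case, by \eqref{eq:dist}, the two exponents $s,s'$ differ
by at most $(P+|u|)K\,d_\theta(x,x')$, and we use
$|e^s-e^{s'}|\le|s-s'|\max\{|e^s|,|e^{s'}|\}$.
\end{proof}

\section{Asymptotic of $S(n)$}

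We show that $F_n(t)\to\hat\chi(0)e^{-\sigma_0^2t^2/2}$ in $L^1(\R)$. Below we write
$u=t/\sqrt n$.

\subsection{The range $|u|\le a_0$}

Here Lemma~\ref{lem:3} gives $\sum_w\|L_u^m\one_w\|_\theta\le C$. Since
$n-m\ge n/2-1$, it follows from \eqref{eq:Phi} and \eqref{eq:gauss} that
\begin{equation}\label{eq:dom}
|\Phi_n(t/\sqrt n)|\le Ce^{-ct^2},\qquad|t|\le a_0\sqrt n .
\end{equation}
Now fix $t$. Applying \eqref{eq:clt} to $L_u^{n-m}$ in \eqref{eq:Phi}, and using
$\sum_wh(\xi_w)\one_w=h\circ\pi_m$, we get
$$\Phi_n(u)=e^{-(1-\beta)\sigma_0^2t^2/2}\;\nu\bigl(L_u^m(h\circ\pi_m)\bigr)+o(1).$$
We have $|\nu(L_u^mv)|\le\nu(L_0^m|v|)\le\|v\|_\infty$ for $v\in\ff_\theta$, and
$\|h\circ\pi_m-h\|_\infty\le|h|_\theta\theta^m$. So $h\circ\pi_m$ may be replaced by
$h$. By \eqref{eq:clt} again, $\nu(L_u^mh)\to e^{-\beta\sigma_0^2t^2/2}$. Hence
$\Phi_n(t/\sqrt n)\to e^{-\sigma_0^2t^2/2}$. By \eqref{eq:dom} and dominated
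convergence,
$$F_n(t)\,\one_{\{|t|\le a_0\sqrt n\}}\longrightarrow
\hat\chi(0)\,e^{-\sigma_0^2t^2/2}\quad\text{in }L^1(\R).$$

\subsection{The range $|u|>a_0$}

Here Lemma~\ref{lem:3} gives $\sum_w\|L_u^m\one_w\|_{\theta,u}\le C$, so
$|\Phi_n(u)|\le C\rho^{n-m}|u|^b$ by \eqref{eq:Phi} and \eqref{eq:hyp}. Since
$\hat\chi$ is rapidly decreasing, \eqref{eq:m} yields
$$\int_{|t|>a_0\sqrt n}|F_n(t)|\,dt
\le C\sqrt n\,\rho^{n-m}\int_\R|u|^b\,|\hat\chi(\en u)|\,du
\le C\sqrt n\,\omega_n^{1+b}\longrightarrow0 .$$

This proves the convergence in $L^1(\R)$. As $F_n$ does not depend on $z$, and
$\frac1{2\pi}\int e^{-\sigma_0^2t^2/2-its}\,dt=G(s)$, we obtain from \eqref{eq:inv}
the following.

\begin{prop}\label{prop:1}
Under the assumptions of Theorem $\ref{thm:1}$, for every $\chi\in C_0^\infty(\R)$,
$$\frac{\sqrt n}{\en}S(n)=G\Bigl(\frac z{\sqrt n}\Bigr)\int\chi(s)\,ds+o(1),
\qquad n\to\infty,$$
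uniformly in $z\in\R$.
\end{prop}

\begin{proof}[Proof of Theorem $\ref{thm:1}$]
Let $0<\eta<(q-p)/2$. Choose $\chi^\pm\in C_0^\infty(\R)$ with
$$0\le\chi^-\le\one_{[p+\eta,\,q-\eta]},\qquad
\one_{[p-\eta,\,q+\eta]}\le\chi^+,\qquad
\Bigl|\int\chi^\pm-(q-p)\Bigr|\le3\eta,$$
and let $S^\pm(n)$ be the corresponding sums. Put $s(x)=(g^n(x)-z)/\en$. If $x$ and
$y$ correspond under Lemma~\ref{lem:2}, then \eqref{eq:m} gives
$|s(x)-s(y)|\le K\omega_n$, which is less than $\eta$ for large $n$. Therefore
$$\sum_{y\in Y_n}\chi^-(s(y))\le N_n(z,\en)\le\sum_{y\in Y_n}\chi^+(s(y)).$$
In every non-zero term $f^n(y)=z+n\alpha+\oo(\en)$. Hence, uniformly in $z$,
$$(1-\oo(\en))\,S^-(n)\le e^{-P(z+n\alpha)}N_n(z,\en)\le(1+\oo(\en))\,S^+(n).$$
Proposition~\ref{prop:1} now shows that
$$\limsup_{n\to\infty}\ \sup_{z\in\R}\
\Bigl|\frac{\sqrt n}{\en}e^{-P(z+n\alpha)}N_n(z,\en)
-(q-p)\,G\Bigl(\frac z{\sqrt n}\Bigr)\Bigr|\le3\eta\,G(0).$$
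Letting $\eta\to0$ proves \eqref{eq:main}, and \eqref{eq:PS} follows.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{cor:1}$]
By \eqref{eq:PS}, $N_n(0,\en)$ is a positive integer for large $n$, which forces
$\delta<P\alpha$. Let $M=\max\{|p|,|q|\}$. A point counted by $N_n(z,\en)$ whose
least period is $d=n/k$, $k\ge2$, satisfies
$|f^d(x)-d\alpha-z/k|\le M\epsilon_d$. By \eqref{eq:PS} for the interval $[-M,M]$,
there are at most $Ce^{(P\alpha-\delta)d}$ such points (for bounded $d$ this is
trivial). So the points of least period less than $n$ number at most
$Cne^{(P\alpha-\delta)n/2}=o(N_n(z,\en))$. The remaining points fall into orbits of
$n$ points each.
\end{proof}

\section{Summation over the periods}

In this section we prove Theorem~\ref{thm:2}. Put $T=z+n\alpha$ and take $n$ so
large that $(q-p)\en<d_0$. Then, for a given $x$, at most one of the numbers
$f^k(x)$ lies in $[T+p\en,T+q\en]$. Since $kd_0\le f^k\le kd_1$, for large $n$ we get
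$$I(z,p,q;\en)=\sum_{k\in J_n}N_k(T-k\alpha,\en),\qquad
J_n=\Bigl[\frac{n\alpha}{d_1}-1,\ \frac{(n+1)\alpha}{d_0}+1\Bigr].$$
Choose $\delta'$ with $\delta d_1/\alpha<\delta'<-\frac{\log\rho}{2+b}$. For large
$n$ and all $k\in J_n$ we have $e^{-\delta'k}\le\en\le1/k$. The error in the
asymptotic \eqref{eq:main} for $N_k(\cdot,\epsilon)$ is uniform over
$e^{-\delta'k}\le\epsilon\le1/k$, as one sees by applying Theorem~\ref{thm:1} to a
sequence of nearly worst values of $\epsilon$. Thus
\begin{equation}\label{eq:sum}
\frac{I(z,p,q;\en)}{e^{PT}(q-p)\en}
=\sum_{k\in J_n}\frac1{\sqrt k}
\Bigl(G\Bigl(\frac{T-k\alpha}{\sqrt k}\Bigr)+o(1)\Bigr),
\end{equation}
where $o(1)\to0$ as $n\to\infty$, uniformly in $k$ and $z$.

On $J_n$ we have $cn\le k\le Cn$. So the Gaussian terms in \eqref{eq:sum} add up to
at most $Cn^{-1/2}\sum_ke^{-c(k-T/\alpha)^2/n}=\oo(1)$, and the errors add up to
$o(\sqrt n)$. This is the upper bound in \eqref{eq:I}.

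For the lower bound, note that $d_0<\alpha<d_1$, since $f$ is not constant and $\mu$
has full support. Hence, for fixed $M>0$ and large $n$, the set $J_n$ contains all
$k$ with $|k-n|\le M\sqrt n$. Each term of \eqref{eq:sum} is a normalized count and
so is non-negative; we keep only these $k$. Their errors add up to $o(1)$, and their
Gaussian terms form a Riemann sum which tends to $\int_{-M}^MG(\alpha s)\,ds$,
uniformly in $0\le z\le\alpha$. This integral tends to $1/\alpha$ as $M\to\infty$,
which proves Theorem~\ref{thm:2}. \qed

\end{document}
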